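\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}

\title[A pointwise bound for the Ornstein--Uhlenbeck variation]{A pointwise bound for the variation of the Ornstein--Uhlenbeck semigroup in dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On the line, the variation of the Ornstein--Uhlenbeck semigroup is dominated pointwise by that of Gaussian mean values over intervals. This gives a short proof of the weak type $(1,1)$ theorem of Casarino, Ciatti and Sj\"ogren, with no splitting of the semigroup in time or in space.
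\end{abstract}

\maketitle

\section{Introduction}

A variational inequality for a family of operators is a quantitative form of almost everywhere convergence. Such inequalities go back to L\'epingle \cite{Lepingle} for martingales and to Bourgain \cite{Bourgain} for ergodic averages. The weak type $(1,1)$ bound for averages is due to Jones, Kaufman, Rosenblatt and Wierdl \cite{JKRW}, and that for the truncated Hilbert transform to Campbell, Jones, Reinhold and Wierdl \cite{CJRW}.

For $1\le\rho<\infty$, the variation seminorm of a complex-valued function $\phi$ on an interval $I$ is
\[
 \|\phi\|_{v(\rho),I}=\sup\Big(\sum_{i=1}^n|\phi(t_i)-\phi(t_{i-1})|^\rho\Big)^{1/\rho},
\]
with $n$ and the points $t_0<\dots<t_n$ of $I$ arbitrary. For $\rho=1$ this is the total variation.

Let $d\gamma_\infty(u)=(2\pi)^{-1/2}e^{-u^2/2}\,du$ on $\R$. The Ornstein--Uhlenbeck semigroup acts on $f\in L^1(\gamma_\infty)$ by
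\[
 H_tf(x)=\int K_t(x,u)\,f(u)\,d\gamma_\infty(u),\qquad t>0,
\]
where $K_t$ is the Mehler kernel
\begin{equation}\label{mehler}
 K_t(x,u)=\frac{e^{x^2/2}}{\sqrt{1-e^{-2t}}}\,
 \exp\Big(-\frac{(e^{-t}u-x)^2}{2(1-e^{-2t})}\Big).
\end{equation}
The variation of $H_tf(x)$ is always taken in $t$. For $\rho>2$ it defines a bounded operator on $L^p(\gamma_\infty)$, $1<p<\infty$, by general results on semigroups \cite{JR,LMX}. Casarino, Ciatti and Sj\"ogren settled the case $p=1$ in \cite[Theorem~1.1]{CCS1}, and our purpose is to give a short proof of their result.

\begin{theorem}\label{thm}
Let $\rho>2$. There is a constant $C$, depending only on $\rho$, such that
\[
 \gamma_\infty\{x\in\R:\ \|H_tf(x)\|_{v(\rho),\R_+}>\alpha\}
 \le\frac C\alpha\,\|f\|_{L^1(\gamma_\infty)}
\]
for all $f\in L^1(\gamma_\infty)$ and $\alpha>0$.
\end{theorem}

We know of three earlier proofs, all by these authors. Each one separates large from small $t$, splits the kernel into a local and a global part, and covers the space by sets where the Gaussian density is nearly constant. In \cite{CCS1} the local part is reduced, by a detailed study of intervals moving with $t$, to the variational inequality for Lebesgue mean values from \cite{JKRW}. In \cite{CCS2} it is treated by vector-valued Calder\'on--Zygmund theory. In \cite{CCS3} it is compared with a convolution semigroup through three difference operators. The last two papers prove more than Theorem~\ref{thm}, since they cover all dimensions and \cite{CCS3} gives a jump inequality at $\rho=2$. The condition $\rho>2$ is necessary \cite[Section~8]{CCS2}.

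None of these decompositions appears below. We compare $H_tf(x)$ with the mean values of $f$ \emph{with respect to $\gamma_\infty$} over the intervals having one endpoint at $x$. The comparison is pointwise and holds for every $\rho\ge1$, and a single change of variable turns these means into Lebesgue means. The only estimate of the Mehler kernel that we need follows from its symmetry and unimodality. Beyond basic real analysis, we quote only the inequality for Lebesgue means that is also used in \cite{CCS1}. The argument depends on the ordering of the line, and we make no claim in higher dimensions.

The paper is organized as follows. Section~\ref{prelim} recalls the inequality for means and proves a Schur-type test for the variation seminorm. In Section~\ref{kernel} we verify the hypotheses of this test for a kernel built from $K_t$. The pointwise bound is Proposition~\ref{pointwise} in Section~\ref{means}, and Theorem~\ref{thm} follows directly from it.

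Several of our tools have earlier sources. Muckenhoupt \cite{Mu} dominated the one-dimensional maximal operator $\sup_t|H_tf|$ by Gaussian mean values, and Proposition~\ref{pointwise} is a variational counterpart of his estimate. Smooth averages are written as superpositions of means in \cite{CJRW} and \cite{CCS1}. From \cite{CCS1} we also take the idea of counting the zeros of $\partial_tK_t$. Lemma~\ref{schur} is in the spirit of the interpolation of variation spaces in \cite{BP}; see \cite{AC} for related results on positive operators. Its proof uses the classical monotone coupling of two measures on the line, as in \cite{Va}.

\section{Preliminaries}\label{prelim}

For $g\in L^1(\R)$ and $\tau>0$, set
\[
 M^+_\tau g(y)=\frac1\tau\int_y^{y+\tau}g(z)\,dz,\qquad
 M^-_\tau g(y)=\frac1\tau\int_{y-\tau}^{y}g(z)\,dz,
\]
and let $V^\pm_\rho g(y)=\|M^\pm_\tau g(y)\|_{v(\rho),\R_+}$ be the variations in $\tau$. The next result is \cite[Theorem~3.6]{JKRW}. For the passage from the discrete setting to the line, see \cite[proof of Lemma~2.1]{CJRW}; a weighted version on the line is in \cite{MTX}.

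\begin{theorem}\label{jones}
For each $\rho>2$ there is a constant $C_\rho$ such that, for either sign,
\[
 \big|\{y\in\R:\ V^\pm_\rho g(y)>\alpha\}\big|\le\frac{C_\rho}\alpha\,\|g\|_{L^1(\R)},
 \qquad g\in L^1(\R),\quad\alpha>0.
\]
\end{theorem}

We shall bound total variations by counting intervals of monotonicity. If a real function $\phi\in C^1(I)$ takes its values in an interval of length $\ell$, and $\phi'$ changes sign at most $k$ times, then
\begin{equation}\label{count}
 \|\phi\|_{v(1),I}\le(k+1)\,\ell.
\end{equation}

The following lemma converts such bounds into bounds for every $\rho$.

\begin{lemma}\label{schur}
For $t>0$, let $W_t\in C^1(\R)$ be real-valued, with $W_t(-\infty)=0$ and $W_t(+\infty)=1$. Assume that $W_t(u)$ has total variation at most $B$ in each of the variables $t$ and $u$ when the other is fixed. If $A:\R\to\mathbb C$ is bounded and continuous and
\[
 \phi(t)=\int_\R A(u)\,W_t'(u)\,du,
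\]
then $\|\phi\|_{v(\rho),\R_+}\le B\,\|A\|_{v(\rho),\R}$ for $1\le\rho<\infty$.
\end{lemma}

\begin{proof}
We may assume that $\|A\|_{v(\rho),\R}<\infty$. The nondecreasing function $\omega(u)=\|A\|^\rho_{v(\rho),(-\infty,u]}$ satisfies $\omega(a)+|A(b)-A(a)|^\rho\le\omega(b)$ for $a<b$, as one sees by appending $a$ and $b$ to a sequence in $(-\infty,a]$. So its Lebesgue--Stieltjes measure $\mu$ satisfies
\begin{equation}\label{control}
 |A(b)-A(a)|^\rho\le\mu([a,b])\quad\text{for } a\le b,
 \qquad \mu(\R)\le\|A\|^\rho_{v(\rho),\R}.
\end{equation}

Fix $s,t>0$. Write $W_t-W_s=P-Q$, where $P(u)$ and $Q(u)$ are the integrals over $(-\infty,u]$ of the positive and negative parts of $W_t'-W_s'$. Both functions are continuous and nondecreasing. They have the same limit $L$ at $+\infty$, and $L=\frac12\int|W_t'-W_s'|\,du\le B$.

For $0<y<L$, let $p(y)$ and $q(y)$ be the first points where $P$ and $Q$, respectively, take the value $y$. Since $p(y)\le u$ exactly when $y\le P(u)$, the map $p$ carries Lebesgue measure on $(0,L)$ to $P'(u)\,du$. Likewise, $q$ carries it to $Q'(u)\,du$. Hence
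\[
 \phi(t)-\phi(s)=\int_0^L\big(A(p(y))-A(q(y))\big)\,dy.
\]
Let $J_y$ be the closed interval with endpoints $p(y)$ and $q(y)$. If $u\in J_y$, then $y$ lies between $P(u)$ and $Q(u)$, that is, in an interval of length $|W_t(u)-W_s(u)|$. H\"older's inequality, \eqref{control} and Tonelli's theorem now give
\[
 |\phi(t)-\phi(s)|^\rho\le B^{\rho-1}\int_0^L\mu(J_y)\,dy
 \le B^{\rho-1}\int_\R|W_t(u)-W_s(u)|\,d\mu(u).
\]
Sum this over the consecutive pairs of a sequence $t_0<\dots<t_n$. Since $\sum_i|W_{t_i}(u)-W_{t_{i-1}}(u)|\le B$ for each $u$, the sum is at most $B^\rho\mu(\R)$, and the lemma follows from \eqref{control}.
\end{proof}

\section{The variation of the kernel}\label{kernel}

We write $r=e^{-t}$ and $\Phi(u)=\gamma_\infty((-\infty,u])$. Expanding the square in \eqref{mehler} gives
\begin{equation}\label{sym}
 K_t(x,u)=\frac1{\sqrt{1-r^2}}\,\exp\Big(\frac{2rxu-r^2(x^2+u^2)}{2(1-r^2)}\Big)=K_t(u,x).
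\end{equation}
By \eqref{mehler} with $x$ and $u$ interchanged, $K_t(x,u)\,d\gamma_\infty(u)$ is therefore the normal distribution with mean $rx$ and variance $1-r^2$. We also see from \eqref{mehler} that $u\mapsto K_t(x,u)$ is a Gaussian function, increasing for $u<e^tx$ and decreasing for $u>e^tx$.

\begin{lemma}\label{size}
For all $t>0$ and $x,u\in\R$,
\[
 |\Phi(u)-\Phi(x)|\,K_t(x,u)\le1.
\]
\end{lemma}

\begin{proof}
By symmetry we may assume that $|u|\le|x|$. Then $x$ lies between $u$ and the maximum point $e^tx$, so $K_t(x,u)\le K_t(x,v)$ for all $v$ between $u$ and $x$. Integrate over these $v$ with respect to $\gamma_\infty$, and use $\int_\R K_t(x,v)\,d\gamma_\infty(v)=1$.
\end{proof}

Now fix $x\in\R$, and define $m(u)=\Phi(u)-\Phi(x)$ and
\begin{equation}\label{defW}
 W_t(u)=\Phi\Big(\frac{u-rx}{\sqrt{1-r^2}}\Big)-m(u)\,K_t(x,u).
\end{equation}
The first term equals $\int_{-\infty}^uK_t(x,v)\,d\gamma_\infty(v)$, so its $u$ derivative is $m'(u)K_t(x,u)$. Thus
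\begin{equation}\label{Wprime}
 W_t'(u)=-m(u)\,\partial_uK_t(x,u).
\end{equation}

\begin{proposition}\label{W}
For every $x$, the functions $W_t$ satisfy the hypotheses of Lemma~\ref{schur} with $B=9$.
\end{proposition}

\begin{proof}
The limits of $W_t$ at $-\infty$ and $+\infty$ are $0$ and $1$, because $K_t(x,u)\to0$ as $|u|\to\infty$. Lemma~\ref{size} shows that $-1\le W_t\le2$. By \eqref{Wprime}, $W_t'$ can change sign only at $x$ and $e^tx$. So \eqref{count} bounds the total variation in $u$ by $9$.

Next we fix $u$ and use $r\in(0,1)$ as the variable instead of $t$. One has
\[
 \partial_r\,\frac{u-rx}{\sqrt{1-r^2}}=\frac{ru-x}{(1-r^2)^{3/2}}
\]
and, from \eqref{sym},
\begin{equation}\label{cubic}
 \partial_r\log K_t(x,u)=\frac{r-r^3+(1+r^2)\,xu-r\,(x^2+u^2)}{(1-r^2)^2}.
\end{equation}
These expressions change sign at most once and at most three times, respectively. Each of the two terms in \eqref{defW} has constant sign as $t$ varies, and has modulus at most $1$. By \eqref{count}, the total variation in $t$ is at most $2+4\le 9$.
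\end{proof}

\section{The comparison with mean values}\label{means}

Given $f\in L^1(\gamma_\infty)$, let $g=f\circ\Phi^{-1}$ in $(0,1)$ and $g=0$ elsewhere. Since $\Phi$ carries $\gamma_\infty$ to Lebesgue measure on $(0,1)$, we have $\|g\|_{L^1(\R)}=\|f\|_{L^1(\gamma_\infty)}$.

\begin{proposition}\label{pointwise}
Let $1\le\rho<\infty$. For almost every $x\in\R$,
\[
 \|H_tf(x)\|_{v(\rho),\R_+}\le9\,\big(V^+_\rho g(\Phi(x))+V^-_\rho g(\Phi(x))\big).
\]
\end{proposition}

\begin{proof}
For almost every $x$, the point $\Phi(x)$ is a Lebesgue point of $g$. Fix such an $x$, and consider the Gaussian mean values
\[
 A(u)=\frac1{m(u)}\int_x^uf\,d\gamma_\infty
 =\frac1{\Phi(u)-\Phi(x)}\int_{\Phi(x)}^{\Phi(u)}g(z)\,dz,\qquad u\ne x.
\]
By the choice of $x$, this function extends continuously to $\R$. It is bounded, since it has finite limits at $\pm\infty$.

The product $mA$ is the bounded, absolutely continuous function $u\mapsto\int_x^uf\,d\gamma_\infty$, and $K_t(x,\cdot)$ is a Gaussian. We can thus integrate by parts without boundary terms, and \eqref{Wprime} gives
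\[
 H_tf(x)=-\int_\R m(u)\,A(u)\,\partial_uK_t(x,u)\,du=\int_\R A(u)\,W_t'(u)\,du.
\]
From Lemma~\ref{schur} and Proposition~\ref{W} we get
\[
 \|H_tf(x)\|_{v(\rho),\R_+}\le9\,\|A\|_{v(\rho),\R}
 \le9\,\big(\|A\|_{v(\rho),[x,\infty)}+\|A\|_{v(\rho),(-\infty,x]}\big).
\]
The second step is the triangle inequality, applied to
\[
 A(u)=A(\max(u,x))+A(\min(u,x))-A(x).
\]
By continuity, the endpoint $x$ can be removed from both half-lines. For $\pm(u-x)>0$ one has $A(u)=M^\pm_\tau g(\Phi(x))$ with $\tau=|m(u)|$, and $\tau$ is strictly monotone in $u$ on each half-line. The last two seminorms are therefore at most $V^+_\rho g(\Phi(x))$ and $V^-_\rho g(\Phi(x))$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
The function $x\mapsto\|H_tf(x)\|_{v(\rho),\R_+}$ is measurable, being a supremum of continuous functions. Proposition~\ref{pointwise}, the substitution $y=\Phi(x)$ and Theorem~\ref{jones} yield
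\begin{align*}
 \gamma_\infty\{x:\ \|H_tf(x)\|_{v(\rho),\R_+}>\alpha\}
 &\le\sum_\pm\big|\{y\in(0,1):\ V^\pm_\rho g(y)>\alpha/18\}\big|\\
 &\le\frac{36\,C_\rho}\alpha\,\|f\|_{L^1(\gamma_\infty)}.\qedhere
\end{align*}
\end{proof}

\begin{remark}
The logarithmic gain for large $t$ in \cite[Proposition~3.1]{CCS1} is not needed above, but it also follows from \eqref{cubic}. For $t\ge1$ we have $0<K_t(x,u)\le2e^{x^2/2}$, so \eqref{count} gives
\[
 \|H_tf(x)\|_{v(\rho),[1,\infty)}\le\|H_tf(x)\|_{v(1),[1,\infty)}
 \le8\,e^{x^2/2}\,\|f\|_{L^1(\gamma_\infty)}.
\]
One then uses the Gaussian tail bound $\gamma_\infty\{x: e^{x^2/2}>\beta\}\le1/(\beta\sqrt{\pi\log\beta})$, valid for $\beta>1$.
\end{remark}

\end{document}
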